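\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nrem}[thm]{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}

\begin{document}

\title{Dense discontinuities of the anomalous diffusion coefficient of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the lifted Pomeau--Manneville maps $x\mapsto x+ax^z$ in the subdiffusive regime we find all discontinuities of the generalised diffusion coefficient, together with the sizes of the jumps. They occur exactly when the critical orbit lands on a neutral fixed point, and they are dense in each of the two parameters. This proves a conjecture of Korabel, Klages, Chechkin, Sokolov and Gonchar. We also show that the coefficient is differentiable at almost no value of $a$.
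\end{abstract}

\maketitle

\section{Introduction}

A chaotic map of the real line that commutes with the integer translations spreads points in much the same way as a random walk does. In \cite{KD} Klages and Dorfman discovered that the diffusion coefficient of such a map can be a very irregular function of a parameter, even if the map is piecewise linear. Exact series for this coefficient were given in \cite{GK} and its oscillation was studied in \cite{Koz}. The irregularity has a limit, however. Keller, Howard and Klages proved in \cite{KHK} that for natural families of uniformly expanding maps the diffusion coefficient is continuous, with modulus of continuity $O(\delta\log^2\delta)$.

\vskip .2cm
Neutral fixed points slow the spreading down. The standard model, which goes back to Geisel and Thomae \cite{GT}, see also \cite{ZK}, is the odd lift of the map $x\mapsto x+ax^z$. For $z>2$ its mean square displacement after $n$ steps is expected to behave like $Kn^{1/(z-1)}$, and $K=K(a,z)$ is called the generalised diffusion coefficient. In \cite{K1,K2} Korabel, Klages, Chechkin, Sokolov and Gonchar derived a continuous approximation of $K$ from the theory of continuous time random walks. Their simulations led them to the conjecture that $K$ itself is discontinuous on a dense set of parameters. The conjecture is recalled in the concluding section of \cite{KHK}. The results that we know of on parameter dependence for intermittent maps, such as \cite{BT}, concern families with full branches and give smoothness. We know of no earlier proof that $K$ has even one discontinuity.

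\vskip .2cm
Our approach comes from explicit formulas for invariant densities. Building on work of Parry \cite{Pa} and Kopf \cite{Kop}, Kalle and Maggioni \cite{KM} wrote the invariant densities of random piecewise linear systems as series of step functions. There is one step for each point in the orbits of the critical values, and its height is proportional to the product of the inverse slopes along the orbit. For nonlinear expanding maps the same steps form the saltus part of the density, see \cite{Ba}. When a parameter changes, the steps move. This has little effect on integrals of the density, and such integrals are all that matters for normal diffusion. Subdiffusion, on the other hand, is governed by the \emph{value} of a density at the neutral fixed point. Each step that passes this point should therefore produce a jump of $K$.

\vskip .2cm
In this article we turn that observation into a proof of the conjecture. Theorem~\ref{t:formula} shows that $K$ exists for all $z\ge2$ and $a>2^{z-1}$ and gives a formula for it. Our main result is Theorem~\ref{t:main}. It states that $K$ is discontinuous precisely at the parameters for which the critical orbit lands on a neutral fixed point, it gives the size and the direction of each jump, and it shows that these parameters are dense both for fixed $z$ and for fixed $a$. In Theorem~\ref{t:nondiff} we prove that there are so many jumps that $a\mapsto K(a,z)$ is differentiable almost nowhere.

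\vskip .2cm
The article is organised as follows. The second section introduces the maps, the associated jump transformation and its inverse branches. The third section contains the properties of the invariant density that we need. In the fourth section we obtain the formula for $K$. The fifth section is devoted to the discontinuities and the sixth to non-differentiability. We end with some examples.

\section{Preliminaries}\label{s:prelim}

Let $I=(-\frac12,\frac12)$. For a parameter $p=(a,z)$ define $f:\mathbb R\to\mathbb R$ by
\[ f(x)=x+a\sgn(x)|x|^z ,\]
and define the lift $M$ by $M(x+k)=f(x)+k$ for $x\in I$ and $k\in\mathbb Z$. If $x\in I$ and $f(x)$ is not a half-integer, let $T(x)$ be the point of $I$ that is congruent to $f(x)$ modulo $1$. Only countably many orbits ever meet an integer or a half-integer, so the \emph{mean square displacement}
\[ \langle x^2\rangle_n=\int_I (M^n(x)-x)^2\,dx \]
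is well defined. We make two assumptions.

\vskip .2cm
\noindent{\bf (A1)} $z\ge 2$. We write $\alpha=1/(z-1)$.

\vskip .1cm
\noindent{\bf (A2)} $a>2^{z-1}$, or equivalently $f(\frac12)>1$.

\vskip .2cm
For $z<2$ the time needed to escape from the fixed point $0$ has finite mean, and for $a<2^{z-1}$ there is a neighbourhood of $0$ that orbits never re-enter. So, apart from the boundary curve $a=2^{z-1}$, the set $\Pi$ of parameters satisfying (A1) and (A2) is the whole regime in which trapping causes subdiffusion. Unless stated otherwise, the positive constants $c$, $C$ and those implied by $\asymp$ can be chosen uniformly for $p$ near any given point of $\Pi$. We add a subscript $p$ when the parameter matters.

\vskip .2cm
The \emph{critical orbit} is given by $x_0=\frac12$ and $x_{i+1}\in I$, $x_{i+1}\equiv f(x_i) \pmod 1$. It stops if $f(x_i)$ is a half-integer. Set
\[ \cH=\{p\in\Pi \,:\, x_m=0 \text{ for some } m\ge1\}. \]
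For $p\in\cH$ the smallest such $m$ is called the \emph{landing time}.

\vskip .2cm
Put $q_j=f^{-j}(\frac12)$ and $I_j=(q_{j+1},q_j)$ for $j\ge0$. A point $x$ with $|x|\in I_j$ leaves $I$ for the first time after $\tau(x)=j+1$ steps of $M$. Let $\kappa(x)\neq0$ be the integer nearest to $f^{\tau(x)}(x)$. The \emph{jump transformation} and its inverse derivative are
\[ J(x)=f^{\tau(x)}(x)-\kappa(x)=T^{\tau(x)}(x),\qquad g(x)=1/(f^{\tau(x)})'(x). \]
The functions $\tau$ and $g$ are even, $\kappa$ and $J$ are odd, and $\kappa$ is bounded. Write $\tau_n=\sum_{i<n}\tau\circ J^i$.

\begin{lem}\label{l:dist}
We have $\lambda:=f'(q_1)>2$ and $g\le1/\lambda$. On $I_j$ we have $g\asymp|I_j|$ and $|g'|\le C$. Furthermore, $q_j\asymp(j+1)^{-\alpha}$, $|I_j|=aq_{j+1}^z$ and $q_j\sim(a(z-1)j)^{-\alpha}$ as $j\to\infty$.
\end{lem}

\begin{proof}
By (A2) the number $t=2q_1$ satisfies $t+t^z<1$. Since $(\frac z{z+1})^z>\frac1e>\frac1{z+1}$, this gives $t<\frac z{z+1}$. Hence $f'(q_1)=1+z(1-t)/t>2$. As $f'\ge1$ everywhere, $g\le 1/\lambda$.

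The oscillation of $\log g$ on $I_j$ is at most $\sup_I|f''|\sum_i|I_i|\le C$, and $f^{j+1}(I_j)=(\frac12,f(\frac12))$. So $g\asymp|I_j|$ on $I_j$. For $x\in I_j$ the chain rule now gives
\[ |g'(x)|=\sum_{i=0}^{j}\frac{f''(f^ix)}{f'(f^ix)}\,g(f^ix)\le C\sum_{i}|I_i|\le C .\]
Finally, $q_j=q_{j+1}+aq_{j+1}^z$. Therefore $q_{j+1}^{1-z}-q_j^{1-z}$ is comparable to $1$ and tends to $a(z-1)$.
\end{proof}

A \emph{word} is a string $w=k_1\cdots k_t$ of integers with $k_t\ne0$. Its length is $|w|=t$ and its \emph{rank} $\rk(w)$ is its number of non-zero letters. The \emph{chain} of $w$ at $y\in\mathbb R$ consists of the points
\[ y_t=y,\qquad y_{i-1}=f^{-1}(y_i+k_i),\quad 1\le i\le t. \]
They are $C^1$-functions of $(p,y)$ and strictly increasing in $y$. Set $\psi_w(y)=y_0$, so that $\psi_w'(y)=\prod_{i<t}f'(y_i)^{-1}$. We call $w$ \emph{admissible at} $y$ if its whole chain lies in $I$. The points $y$ with this property form an open interval $D_w$, possibly empty, and the maps $\psi_w|_{D_w}$ with $\rk(w)=n$ are the inverse branches of $J^n$.

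A word of rank $n$ is a concatenation of $n$ blocks $0^{j_i}k$, and an admissible word has bounded letters. By Lemma~\ref{l:dist}, for $y,y'\in D_w$,
\begin{equation}\label{q:weights}
\psi_w'(y)\le C^n\prod_{i=1}^n|I_{j_i}| \qquad\text{and}\qquad \psi_w'(y)\asymp\psi_w'(y').
\end{equation}
The second relation holds uniformly in $w$, because $|(\log\psi_b')'|=|g'\circ\psi_b|\le C$ for each block $b$ and each block contracts by a factor $1/\lambda$. Define
\[ Q_w\varphi=\ind_{D_w}\,(\varphi\circ\psi_w)\,\psi_w',\qquad Q=\sum_{\rk(w)=1}Q_w,\qquad Q^{n,t}=\sum_{\rk(w)=n,\ |w|=t}Q_w ,\]
and let $Q^{0,t}$ be the identity for $t=0$ and zero otherwise. Then $Q$ is the Perron--Frobenius operator of $J$ and $Q^{n,t}\varphi=Q^n(\ind_{\{\tau_n=t\}}\varphi)$. The operators $Q$ and $Q^{n,t}$ preserve the even and the odd functions.

Let $\var\varphi$ be the essential variation of $\varphi$ on the open interval $I$, and let $BV$ be the space with norm $\|\varphi\|=\var\varphi+\|\varphi\|_1$. Note that $\|\varphi\|_\infty\le\|\varphi\|$. The next lemma is a Lasota--Yorke inequality \cite{LY} in which the branches are counted separately.

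\begin{lem}\label{l:LY}
There is a locally uniform $\theta<1$ such that for all $\varphi\in BV$,
\[ \sum_{\rk(w)=1}\var(Q_w\varphi)\le\theta\var\varphi+C\|\varphi\|_1 \qquad\text{and}\qquad \sum_{\rk(w)=n}\|Q_w\varphi\|\le\theta^n\|\varphi\|+C\|\varphi\|_1 .\]
Moreover, $\|Q_{0^jk}\varphi\|\le C|I_j|\,\|\varphi\|$.
\end{lem}

\begin{proof}
Fix $j$. The images of the branches $\psi_{0^jk}$ with $k>0$ partition $I_j$. All their domains are empty or equal to $I$, with the possible exception of one, which has a single endpoint inside $I$. Hence
\[ \sum_{k>0}\var(Q_{0^jk}\varphi)\le\var_{I_j}(\varphi g)+\sup_{I_j}|\varphi g|\le 2\big(\sup_{I_j}g\big)\var_{I_j}\varphi+C\int_{I_j}|\varphi| ,\]
where we used Lemma~\ref{l:dist} and $\sup_{I_j}|\varphi|\le\var_{I_j}\varphi+|I_j|^{-1}\int_{I_j}|\varphi|$. The same holds for $k<0$ on $-I_j$. This gives the last statement and, after summing over $j$, the first one for any $\theta\ge2/\lambda$. The second statement follows by iteration, since $\sum_{\rk(w)=n}\|Q_w\varphi\|_1=\|\varphi\|_1$.
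\end{proof}

\section{The invariant density of the jump transformation}

We first show that every interval is eventually mapped over the neutral fixed point.

\begin{lem}\label{l:dense}
The set $Z=\{0\}\cup\{\psi_w(0) : w \text{ admissible at } 0\}$ is dense in $I$.
\end{lem}

\begin{proof}
Call an open interval $G\subseteq I$ free if $G\cap Z=\emptyset$. Let $\ell\ge0$ be maximal such that $(\frac12-\ell,\frac12)$ is free. By symmetry $\ell$ plays the same role at $-\frac12$.

If $G$ is free, then $f(G)$ contains no integer, so it contains at most one half-integer. If it contains none, then $T(G)$ is a free interval that is at least as long as $G$. If it contains one, we say that $G$ is cut. In that case $T(G)$ consists of two free intervals adjacent to $\frac12$ and $-\frac12$, so that $0<|f(G)|\le2\ell$.

Some iterate of any non-empty free interval is cut. Indeed, its points never reach $0$, so they visit $\{|x|\ge q_1\}$ infinitely often and $(T^n)'$ increases to infinity on the interval. So if $Z$ is not dense, then $\ell>0$. The interval $G=(\frac12-\ell,\frac12)$ lies in $I_0$, because $f^{-1}(1)\in I_0\cap Z$ by (A2). Hence $|f(G)|\ge\lambda\ell>2\ell$. Lengths do not decrease before the first cut, and this gives a contradiction.
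\end{proof}

Let $\varphi\in BV$ be non-negative and not zero. Then $\varphi$ is bounded away from $0$ on some interval. By Lemma~\ref{l:dense} there are a word $w$ and an $\varepsilon>0$ such that
\begin{equation}\label{q:cover0}
Q_w\varphi\ge\varepsilon\quad\text{on }(-\varepsilon,\varepsilon).
\end{equation}
By (A2), for each $j$ the word $0^j1$ is admissible on $(-\frac12,0]$ and the word $0^j(-1)$ is admissible on $[0,\frac12)$. Taking $j$ so large that $I_j\subseteq(0,\varepsilon)$, we see that
\begin{equation}\label{q:cover}
\inf_I Q^n\varphi>0\quad\text{for all sufficiently large }n.
\end{equation}
Here and below infima are essential infima.

We also note that $p\mapsto Q_p\varphi$ is continuous in $L^1$ for each $\varphi\in L^1$. For continuous $\varphi$ this follows from \eqref{q:weights} by bounded convergence, and it extends to $L^1$ because the $Q_p$ are contractions. Bounded sets in $BV$ are relatively compact in $L^1$, so for each $n$,
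\begin{equation}\label{q:cont}
\lim_{p\to p_0}\ \sup_{\|\varphi\|\le1}\|Q_p^n\varphi-Q_{p_0}^n\varphi\|_1=0 .
\end{equation}

The first part of the next lemma is a standard stability statement, compare \cite{KL}. The second part says that odd functions are forgotten even if one keeps track of the elapsed time.

\begin{lem}\label{l:gap}
There are $C>0$ and $\gamma<1$ such that for all $n\ge0$ and $\varphi\in BV$:
\begin{itemize}
\item[(i)] if $\int\varphi=0$, then $\|Q^n\varphi\|\le C\gamma^n\|\varphi\|$;
\item[(ii)] if $\varphi$ is odd, then $\sum_t\|Q^{n,t}\varphi\|\le C\gamma^n\|\varphi\|$.
\end{itemize}
In (i) the constants are locally uniform in $p$. In (ii) they may depend on $p$.
\end{lem}

\begin{proof}
In case (i), let $\mathcal X\subseteq BV$ consist of the functions with integral zero and let $\mathcal Q_n$ be the family with the single member $Q^n$. In case (ii), let $\mathcal X$ consist of the odd functions and let $\mathcal Q_n=(Q^{n,t})_t$. All these operators preserve $\mathcal X$. Put
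\[ N_n(\varphi)=\sum_{L\in\mathcal Q_n}\|L\varphi\|_1,\qquad V_n(\varphi)=\sum_{L\in\mathcal Q_n}\|L\varphi\| .\]
Then $N_n$ is continuous on $L^1$ and non-increasing in $n$. We have $N_{n+n'}(\varphi)\le\sum_{L\in\mathcal Q_n}N_{n'}(L\varphi)$, and the same inequality holds for $V$. By Lemma~\ref{l:LY}, $V_n(\varphi)\le C_0\|\varphi\|$ and
\begin{equation}\label{q:V2n}
V_{2n}(\varphi)\le C_0\theta^n\|\varphi\|+CN_n(\varphi).
\end{equation}

For each non-zero $\varphi\in\mathcal X$ there is an $n$ with $N_n(\varphi)<\|\varphi\|_1$. In case (i) this follows by applying \eqref{q:cover} to the positive and negative parts $\varphi^+$ and $\varphi^-$. In case (ii), apply \eqref{q:cover0} to $\varphi^+$. Since $\varphi^-(x)=\varphi^+(-x)$, the word $-w$ satisfies \eqref{q:cover0} for $\varphi^-$. The words $w$ and $-w$ have the same rank $n$ and the same length $t$, so there is cancellation in $Q^{n,t}\varphi$.

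Let $\varepsilon>0$ and $B=2C_0/\varepsilon$. The set $\{\varphi\in\mathcal X:\|\varphi\|_1=1,\ \|\varphi\|\le B\}$ is compact in $L^1$. Hence there are $n'$ and $\eta>0$ such that $N_{n'}(\varphi)\le(1-\eta)\|\varphi\|_1$ for all $\varphi\in\mathcal X$ with $\|\varphi\|\le B\|\varphi\|_1$. Now let $\varphi\in\mathcal X$ with $\|\varphi\|\le1$, and suppose that $N_n(\varphi)\ge\varepsilon$. The operators $L\in\mathcal Q_n$ with $\|L\varphi\|>B\|L\varphi\|_1$ contribute at most $C_0/B=\varepsilon/2$ to $N_n(\varphi)$. Therefore $N_{n+n'}(\varphi)\le N_n(\varphi)-\eta\varepsilon/2$. It follows that $N_n\to0$ uniformly on the unit ball of $\mathcal X$.

By \eqref{q:V2n} there is an $n$ such that $V_{2n}(\varphi)\le\frac12\|\varphi\|$ on $\mathcal X$, and iterating gives exponential decay. In case (i), \eqref{q:cont} shows that one $n$ works for all nearby parameters.
\end{proof}

By Lemma~\ref{l:gap}(i) the functions $Q^n1$ converge in $BV$ to an even $J$-invariant probability density $\rho$, and
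\begin{equation}\label{q:mix}
\Big\|Q^n\varphi-\rho\int\varphi\Big\|\le C\gamma^n\|\varphi\| .
\end{equation}
We write $\rho(0)$ for the common value of the two one-sided limits of $\rho$ at $0$. The function $Q(\kappa\rho)$ is odd, and it has bounded norm by Lemma~\ref{l:LY}, because $\kappa$ is constant on each branch. So the series
\[ \sigma^2=\int\kappa^2\rho+2\sum_{l\ge1}\int\kappa\,(\kappa\circ J^l)\,\rho=\int\kappa^2\rho+2\sum_{l\ge1}\int\kappa\,Q^l(\kappa\rho) \]
converges locally uniformly in $p$.

\begin{lem}\label{l:pos}
We have $c\le\rho\le C$. The function $p\mapsto\sigma^2_p$ is continuous and strictly positive on $\Pi$.
\end{lem}

\begin{proof}
By \eqref{q:mix} and \eqref{q:cont} we have $\|\rho\|\le C$, and $p\mapsto\rho_p$ is continuous in $L^1$. For a fixed parameter, $\inf\rho>0$ by \eqref{q:cover}. On $(-\frac12,0)$ we have for each $L$ that
\[ \rho\ge\sum_{j\ge L}Q_{0^j1}\rho\ge c\sum_{j\ge L}|I_j|\inf_{I_j}\rho\ge c\Big(\int_0^{q_L}\rho-C|I_L|\Big). \]
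Since $|I_L|=o(q_L)$, the last bracket is positive for some $L$, and it depends continuously on $p$. As $\rho$ is even, this gives a locally uniform lower bound.

As $p\to p_0$ we have $\kappa_p\to\kappa_{p_0}$ boundedly almost everywhere. Hence each term of the series for $\sigma^2$ is continuous, and so is the sum. For positivity we use Gordin's decomposition \cite{Go}. The function $\chi=\rho^{-1}\sum_{l\ge1}Q^l(\kappa\rho)$ is bounded, and $\xi=\kappa+\chi-\chi\circ J$ satisfies $Q(\xi\rho)=0$. The functions $\xi\circ J^i$ are therefore orthogonal in $L^2(\rho\,dx)$, and $\sigma^2=\int\xi^2\rho$. If $\sigma^2=0$, then the Birkhoff sums of $\kappa$ are bounded by $2\|\chi\|_\infty$ almost everywhere. For large $j$, however, (A2) implies that $0^j1$ is admissible on $I_j$, and $\psi_{0^j1}$ maps $I_j$ into itself. On the interval $\psi_{0^j1}^n(I_j)$ the $n$-th Birkhoff sum equals $n$, a contradiction.
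\end{proof}

\section{A formula for the generalised diffusion coefficient}

Set
\[ b_n=n^\alpha,\quad P=(a(z-1))^\alpha\,\frac{\sin\pi\alpha}{\pi\alpha}\quad\text{if }z>2,\qquad\quad b_n=\frac n{\log n},\quad P=a\quad\text{if }z=2 .\]

\begin{thm}\label{t:formula}
For each $p\in\Pi$ the limit $K=\lim_{n\to\infty}\langle x^2\rangle_n/b_n$ exists, and
\begin{equation}\label{q:K}
K=P\,\frac{\sigma^2}{2\rho(0)}\in(0,\infty).
\end{equation}
\end{thm}

For $z>2$ the factor $P$ is the one predicted by the random walk approximation of \cite{K1,K2}. That the behaviour of a density at the neutral point determines the normalisation of ergodic sums is familiar from infinite ergodic theory, see \cite{Th,Zw}. The proof uses renewal sequences of operators in the spirit of \cite{Sa}. We also use Karamata's theorem in the following form, see \cite[Section XIII.5]{Fe}. If $d_t\ge0$, $r\ge0$ and $L$ is slowly varying, then
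\[ \sum_t d_ts^t\sim(1-s)^{-r}L\Big(\frac1{1-s}\Big)\ \text{ as }s\uparrow1\quad\Longleftrightarrow\quad\sum_{t\le n}d_t\sim\frac{n^rL(n)}{\Gamma(1+r)}\ \text{ as }n\to\infty .\]

Let $u_t=\sum_{n\ge0}Q^{n,t}1$. For $t\ge1$ this is the density, modulo $1$, of the points that have just changed cell at time $t$. It is even and non-negative, and $\|u_t\|_1\le1$. Put $B_n=\sum_{t\le n}\|u_t\|_1$.

\begin{lem}\label{l:renewal}
We have $\sum_{t\le n}\|u_t\|\le CB_n$ and $B_n\sim Pb_n/(2\rho(0))$. For each bounded measurable function $\phi$,
\[ \lim_{n\to\infty}\frac1{B_n}\sum_{t\le n}\int\phi\,u_t=\int\phi\,\rho .\]
\end{lem}

\begin{proof}
We have $u_0=1$, and $u_t=\sum Q_wu_{t-|w|}$ for $t\ge1$, where the sum runs over the words of rank one with $|w|\le t$. By Lemma~\ref{l:LY}, $\sum_{t\le n}\var u_t\le\theta\sum_{t\le n}\var u_t+CB_n$. This gives the first statement.

For $0<s<1$ let $U_s=\sum_ts^tu_t$ and $\beta_s=\int U_s$. Summation by parts gives $\|U_s\|\le C\beta_s$. Also $\beta_s\to\infty$ as $s\uparrow1$, since $\sum_t\|u_t\|_1=\sum_n\int Q^n1=\infty$. From $U_s=1+Q(s^\tau U_s)$ we get
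\begin{equation}\label{q:Us}
U_s-QU_s=1-Q\big((1-s^\tau)U_s\big).
\end{equation}
By the last part of Lemma~\ref{l:LY}, the norm of the right hand side is at most
\[ 1+C\beta_s\sum_j(1-s^{j+1})|I_j|=o(\beta_s). \]
Since $U_s-\beta_s\rho=\sum_{n\ge0}Q^n(U_s-QU_s)$, Lemma~\ref{l:gap}(i) shows that $U_s/\beta_s\to\rho$ in $BV$, and hence in $L^\infty$. Integrating \eqref{q:Us} gives $\int(1-s^\tau)U_s=1$. As $\rho\ge c$, we conclude that
\[ \frac1{\beta_s}\sim\int(1-s^\tau)\rho=(1-s)\sum_{n\ge0}s^n\int_{-q_n}^{q_n}\rho .\]
By Lemma~\ref{l:dist}, $\int_{-q_n}^{q_n}\rho\sim c_0n^{-\alpha}$ with $c_0=2\rho(0)(a(z-1))^{-\alpha}$. Karamata's theorem then gives
\[ \frac1{\beta_s}\sim c_0\Gamma(1-\alpha)(1-s)^\alpha\ \text{ if }z>2,\qquad \frac1{\beta_s}\sim c_0(1-s)\log\frac1{1-s}\ \text{ if }z=2. \]
For bounded $\phi\ge1$ we have $\sum_ts^t\int\phi u_t\sim\beta_s\int\phi\rho$. A second application of Karamata's theorem, together with $\Gamma(1-\alpha)\Gamma(1+\alpha)=\pi\alpha/\sin\pi\alpha$, yields
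\[ \sum_{t\le n}\int\phi\,u_t\sim\frac{Pb_n}{2\rho(0)}\int\phi\,\rho. \]
The case $\phi=1$ gives the asymptotics of $B_n$, and the case of general $\phi$ follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
The integer nearest to $M^n(x)$ is $S_n(x)=\sum_{i\ge0}\kappa(J^ix)\ind_{\{\tau_{i+1}\le n\}}(x)$. Since $|M^n(x)-x-S_n(x)|\le1$, it is enough to show that $\int S_n^2\sim\sigma^2B_n$. Expanding the square and splitting according to the value $t$ of $\tau_i$ gives
\[ \int S_n^2=R_0(n)+2\sum_{l\ge1}R_l(n),\qquad R_l(n)=\sum_{t\le n}\int u_t\,\kappa\,(\kappa\circ J^l)\,\ind_{\{\tau_{l+1}\le n-t\}} .\]

Fix $l$. For any $L$, omitting the indicator functions changes $R_l(n)$ by at most
\[ C\sum_{t\le n}\int_{\{\tau_{l+1}>n-t\}}u_t\le CL+CB_n\,|\{\tau_{l+1}>L\}| .\]
Here we used $\|u_t\|_1\le1$ if $n-t<L$, and the first statement of Lemma~\ref{l:renewal} for the other terms. Letting first $n$ and then $L$ tend to infinity, we obtain from Lemma~\ref{l:renewal} that $R_l(n)/B_n\to\int\kappa(\kappa\circ J^l)\rho$.

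For $l\ge1$ we can also write
\[ R_l(n)=\sum_{t\le n}\sum_{t'}\int Q^{l,t'}(\kappa u_t)\,\kappa\,\ind_{\{\tau\le n-t-t'\}} .\]
The functions $Q^{1,t'}(\kappa u_t)$ are odd, and by Lemma~\ref{l:LY} the sum over $t'$ of their norms is at most $C\|u_t\|$. Applying Lemma~\ref{l:gap}(ii) to the remaining $l-1$ steps gives $|R_l(n)|\le C\gamma^lB_n$. Dominated convergence now yields $\int S_n^2/B_n\to\sigma^2$. The limit in \eqref{q:K} is positive and finite by Lemma~\ref{l:pos}.
\end{proof}

\section{All discontinuities of $K$}

The normalisation $b_n$ changes at $z=2$. In this section we therefore regard $K$ as a function either on the part of $\Pi$ where $z>2$ or on the half-line where $z=2$. For $p\in\cH$ with landing time $m$, set
\begin{equation}\label{q:Delta}
\Delta(p)=H\prod_{i=0}^{m-1}\frac1{f'(x_i)},\qquad\text{where}\quad H=\sum_{j\ge0}\rho(q_j-)\,(f^{-j})'(\tfrac12).
\end{equation}
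By Lemmas~\ref{l:dist} and~\ref{l:pos} we have $H\asymp1$. The number $H$ is the value at the critical point of the $\sigma$-finite $T$-invariant density induced by $\rho$. So $\Delta$ has the same form as the heights of the steps in \cite{KM}.

\begin{thm}\label{t:main}
Let $p_0=(a_0,z_0)\in\Pi$.
\begin{itemize}
\item[(i)] $K$ is continuous at $p_0$ if and only if $p_0\notin\cH$.
\item[(ii)] Let $p_0\in\cH$ have landing time $m$ and put $\epsilon=\Delta(p_0)/\rho_{p_0}(0)$. Then $0<\epsilon<1$ and
\[ K(p)=\frac{K(p_0)}{1+\epsilon\sgn x_m(p)}+o(1)\qquad\text{as }p\to p_0. \]
For $p$ near $p_0$, the sign of $x_m(p)$ is that of $a-a_0$ if $z=z_0$, and that of $z_0-z$ if $a=a_0$.
\item[(iii)] On each line $z=z_0$ and on each line $a=a_0$, the points of $\cH$ form a countable set that is dense in the part of the line contained in $\Pi$.
\end{itemize}
\end{thm}

In particular, as a function of $a$ the coefficient jumps downwards at a dense set of points, and its value at each of them is the harmonic mean of its one-sided limits.

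By Theorem~\ref{t:formula} and Lemma~\ref{l:pos} we only have to study $\rho(0)$. The next proposition shows that near $0$ the density is asymptotically constant, except for the two steps carried by the critical orbit and its mirror image.

\begin{prop}\label{p:steps}
Let $p_0\in\Pi$. The following hold as $(p,y)\to(p_0,0)$, where for each $p$ a null set of points $y$ is omitted. If $p_0\notin\cH$, then $\rho_p(y)=\rho_{p_0}(0)+o(1)$. If $p_0\in\cH$ has landing time $m$ and $\Delta=\Delta(p_0)$, then
\begin{equation}\label{q:steps}
\rho_p(y)=\rho_{p_0}(0)-\Delta+\Delta\big(\ind_{\{y<x_m(p)\}}+\ind_{\{y>-x_m(p)\}}\big)+o(1).
\end{equation}
\end{prop}

\begin{proof}
Fix $n$ and consider the series
\[ Q_p^n1(y)=\sum_{\rk(w)=n}\ind_{D_w}(y)\,\psi_w'(y). \]
By \eqref{q:weights} it converges uniformly for $y\in I$ and $p$ near $p_0$, so we can take limits term by term. Each $\psi'_w(y)$ is continuous in $(p,y)$. Consider the chain of $w$ at $(p_0,0)$. If it lies in $I$, or if it contains a point outside $\overline I$, then $\ind_{D_w}(y)$ is constant near $(p_0,0)$. In the remaining case the chain lies in $\overline I$ and contains one of the points $\pm\frac12$. We then call $w$ critical.

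Suppose that $w=k_1\cdots k_t$ is critical, and let $i$ be the last index with $y_i=\pm\frac12$. Up to sign, $y_i,\ldots,y_t=0$ is the beginning of the critical orbit, so $p_0\in\cH$. Thus, for $p_0\notin\cH$ there are no critical words and $Q^n_p1(y)$ is continuous at $(p_0,0)$. Since $Q_p^n1\to\rho_p$ in $L^\infty$, uniformly in $p$ by \eqref{q:mix}, the first statement follows.

Now let $p_0\in\cH$. Let $v$ be the word of length $m$ whose chain at $0$ is $x_0,\ldots,x_m$, and let $d=\rk(v)<n$. Since $k_t\ne0$, a critical word satisfies $t-i=m$ and ends in $v$ or in $-v$. The critical orbit reaches $0$ without meeting a half-integer and then stays at $0$. Consequently,
\begin{equation}\label{q:noreturn}
\text{no chain in $\overline I$ contains the points $\pm\tfrac12$ at two different indices.}
\end{equation}
So near $(p_0,0)$ a critical word ending in $v$ is admissible if and only if $y_i<\frac12$, that is, if and only if $y<x_m(p)$. A critical word ending in $-v$ is admissible if and only if $y>-x_m(p)$. By symmetry these two classes of words have the same total weight $\Delta_n$ at $(p_0,0)$. Hence, for some number $c_n$,
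\begin{equation}\label{q:stepsn}
Q_p^n1(y)=c_n+\Delta_n\big(\ind_{\{y<x_m(p)\}}+\ind_{\{y>-x_m(p)\}}\big)+o(1).
\end{equation}

The critical words ending in $v$ are the words $w'0^jv$, where $j\ge0$, $\rk(w')=n-d$ and the chain of $w'$ at $q_j$ lies in $\overline I$. By \eqref{q:noreturn} the last condition holds if and only if $w'$ is admissible at all points slightly to the left of $q_j$. Therefore, with all quantities evaluated at $p_0$,
\[ \Delta_n=\prod_{i=0}^{m-1}\frac1{f'(x_i)}\ \sum_{j\ge0}(Q^{n-d}1)(q_j-)\,(f^{-j})'(\tfrac12), \]
and this tends to $\Delta$ as $n\to\infty$. Taking $p=p_0$ and $y\downarrow0$ in \eqref{q:stepsn} shows that $c_n+\Delta_n=(Q_{p_0}^n1)(0+)$, which tends to $\rho_{p_0}(0)$. Now \eqref{q:steps} follows from \eqref{q:stepsn} and \eqref{q:mix}.
\end{proof}

To see that the steps really pass $0$, we show that the critical value moves faster than any chain does. Comparisons of this kind are known from the tent family, see for example \cite{BM}. Here the bound on the speed has to vanish at the neutral fixed point. Let $p$ move along a line in $\Pi$, parametrised by $s=a$ if $z$ is fixed and by $s=-z$ if $a$ is fixed. Write $F=\partial_sf$ and define $E$ on $\overline I$ as follows:
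\[
\begin{array}{lll}
s=a: & F(x)=\sgn(x)|x|^z, & E(x)=|x|/a,\\[4pt]
s=-z: \quad& F(x)=a\sgn(x)|x|^z\log\frac1{|x|},\quad & E(x)=\min\big\{|x|\log\frac1{|x|},\ \frac{\log2}2\big\}.
\end{array}
\]
In both cases (A2) is equivalent to
\begin{equation}\label{q:faster}
F(\tfrac12)>\max E .
\end{equation}

\begin{lem}\label{l:speed}
Fix a word $w$ and a point $y\in I$. At each parameter for which the chain of $w$ at $y$ lies in $\overline I$ we have $|\partial_sy_i|\le E(y_i)$ for all $i$. If moreover $y_i=\frac12$, then $\partial_sy_i<0$, and if $y_i=-\frac12$, then $\partial_sy_i>0$. In particular, a word that is admissible at $y$ remains so when $s$ increases.
\end{lem}

\begin{proof}
We claim that if $x,x'\in\overline I$ and $f(x)-x'\in\mathbb Z$, then
\begin{equation}\label{q:E}
|F(x)|+E(x')\le f'(x)E(x).
\end{equation}
The case $x=0$ is trivial, so by symmetry we can assume that $x>0$. Either $x'=f(x)\ge x$, or $f(x)\ge\frac12\ge|x'|$. We will use that $xf'(x)-ax^z=x+(z-1)ax^z\ge f(x)$.

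If $s=a$, then $f'(x)E(x)-F(x)\ge f(x)/a\ge E(x')$. If $s=-z$ and $x\le\frac14$, then $E(x)=x\log\frac1x$ and $f'(x)E(x)-F(x)\ge f(x)\log\frac1x$. This is at least $x'\log\frac1{x'}$ when $x'=f(x)$, and at least $\log2$ otherwise. If $s=-z$ and $x\ge\frac14$, then $E(x)=\frac{\log2}2=\max E$, and
\[ (f'(x)-1)E(x)\ge ax^{z-1}\log2\ge F(x), \]
since $x\log\frac1x\le\frac1e<\log2$. This proves \eqref{q:E}.

Differentiating $f(y_{i-1})=y_i+k_i$ gives
\[ f'(y_{i-1})\,\partial_sy_{i-1}=\partial_sy_i-F(y_{i-1}). \]
Starting from $\partial_sy_t=0$, the first statement follows from \eqref{q:E} by backward induction. The second statement follows from the same identity and \eqref{q:faster}. It shows that no point of a chain in $I$ can reach the boundary when $s$ increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $y\downarrow0$ in Proposition~\ref{p:steps}. We find that $p\mapsto\rho_p(0)$ is continuous at each $p_0\notin\cH$, while for $p_0\in\cH$,
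\[ \rho_p(0)=\rho_{p_0}(0)+\Delta(p_0)\sgn x_m(p)+o(1). \]
Let $p_0\in\cH$ correspond to $s=s_0$ on one of the two lines through it, and let $v$ be as in the proof of Proposition~\ref{p:steps}. At $s_0$ we have $\psi_v(0)=\frac12$, and $\partial_s\psi_v(0)<0$ by Lemma~\ref{l:speed}. Since $\psi_v$ is increasing and $\psi_v(x_m(p))=\frac12$, the sign of $x_m(p)$ is that of $s-s_0$ for $s$ near $s_0$. In particular, $\rho_{p_0}(0)-\Delta(p_0)$ is the limit of $\rho_p(0)$ as $a\uparrow a_0$ with $z=z_0$. It is positive by Lemma~\ref{l:pos}, so $0<\epsilon<1$. Parts (i) and (ii) now follow from \eqref{q:K} and the continuity and positivity of $P$ and $\sigma^2$.

By Lemma~\ref{l:speed} the word $v$ is admissible at $0$ for all $s>s_0$. Hence each word accounts for at most one point of $\cH$ on a given line, which proves countability.

For density, take a segment $s_1\le s\le s_2$ in $\Pi$. After shrinking it, we can assume that $f(\frac12)$ is not a half-integer on the segment. Then $x_1\in I$ and $\partial_sx_1=F(\frac12)$. By \eqref{q:faster} there is a $c>0$ with $F(\frac12)-\max E\ge c$ on the segment. By Lemma~\ref{l:dense} there is a word $w$ that at the parameter $s_1$ is admissible at $0$ and satisfies
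\[ 0<\psi_w(0)-x_1<c(s_2-s_1). \]
By Lemma~\ref{l:speed} this word stays admissible, and $\partial_s(x_1-\psi_w(0))\ge c$. So $x_1=\psi_w(0)$ for some $s\in(s_1,s_2)$, and this parameter belongs to $\cH$.
\end{proof}

\begin{nrem}
By Lemma~\ref{l:renewal}, the expected number of times that an orbit changes cell up to time $n$ is asymptotic to $Pb_n/(2\rho(0))$. The coefficient of $b_n$ in this quantity therefore has the same discontinuities and the same relative jumps as $K$. The jumps come entirely from the time lost near the neutral fixed points, since the variance $\sigma^2$ per change of cell is continuous.
\end{nrem}

\section{Non-differentiability almost everywhere}

A function with a dense set of jumps can still be differentiable almost everywhere, as monotone functions show. In this section we prove that this does not happen for $K$. We fix $z\ge2$ and identify $p$ with $a$.

\begin{thm}\label{t:nondiff}
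For each $z\ge2$, the set of $a>2^{z-1}$ at which $a\mapsto K(a,z)$ has a finite derivative has Lebesgue measure zero. In particular, this function has unbounded variation on every interval.
\end{thm}

Let $U\subseteq(2^{z-1},\infty)$ be a compact interval on which $f(\frac12)$ is not a half-integer. Countably many such intervals cover all but a discrete set of parameters. The constants below depend only on $U$ and $z$.

\begin{lem}\label{l:many}
There are $c,C>0$ with the following property. For each sufficiently short interval $A\subseteq U$, the set of $a\in A$ for which there is an $a'\in A\cap\cH$ with $|a-a'|\le C\Delta(a')$ has measure at least $c|A|$.
\end{lem}

\begin{proof}
Write $A=[a_1,a_1+\delta]$ and let $c_1=\min_U(2^{-z}-\frac1{2a})>0$. We first work at the parameter $a_1$. Let $G=(x_1,x_1+c_1\delta)$, which lies in $I$ for small $\delta$, and let $\varphi=\ind_G$. Choose $n\asymp\log(1/\delta)$ such that $\gamma^n,\theta^n\le\delta^2$. By \eqref{q:mix} and Lemmas~\ref{l:pos} and~\ref{l:LY},
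\[ \sum_{\rk(w)=n}Q_w\varphi\ge c_2\delta\ \text{ on }I\qquad\text{and}\qquad\sum_{\rk(w)=n}\var(Q_w\varphi)\le C_2\delta .\]
By the pigeonhole principle there is a $j\le2C_2/c_2$ with $\sum_w\var_{I_j}(Q_w\varphi)\le c_2\delta/2$. Then
\[ \sum_{\rk(w)=n}\inf_{I_j}Q_w\varphi\ge c_2\delta/2. \]
Each word $w$ that contributes to this sum is admissible on all of $I_j$ and satisfies $\psi_w(I_j)\subseteq G$. Append the block $0^j1$ to these words and put $Y=[-\frac14,0]$. We obtain a family $\mathcal V$ of words $v$ of rank $n+1$ that are admissible on $Y$ and satisfy
\[ \psi_v(Y)\subseteq G\qquad\text{and}\qquad\sum_{v\in\mathcal V}W_v\ge c_3\delta,\quad\text{where }W_v=\psi_v'(0). \]

Fix $r\in(\frac1{1+\alpha},1)$. Since $|I_i|\asymp(i+1)^{-1-\alpha}$, it follows from \eqref{q:weights} that $\sum_vW_v^r\le C^{n+1}$. The words with $W_v<e^{-1/\delta}$ therefore have total weight at most $C^{n+1}e^{-(1-r)/\delta}=o(\delta)$. We remove them from $\mathcal V$.

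Now let $a$ vary in $A$, keeping the numbers $W_v$ fixed. By Lemma~\ref{l:speed} the words in $\mathcal V$ remain admissible on $Y$, and their chains satisfy $|\partial_ay_i|\le|y_i|/a$. Hence
\[ \Big|\frac d{da}\log f'(y_i)\Big|\le\frac{z^2|y_i|^{z-1}}{f'(y_i)}=\frac za\cdot\frac{f'(y_i)-1}{f'(y_i)}\le\frac za\log f'(y_i). \]
Summing over $i$, we see that $\log(1/\psi_v'(y))$ changes by a factor $1+O(\delta)$ as $a$ runs through $A$. At $a_1$ this quantity is at most $1/\delta+C$ by \eqref{q:weights}. We conclude that
\begin{equation}\label{q:pardist}
\psi_v'(y)\asymp W_v\qquad\text{for all }a\in A,\ y\in Y,\ v\in\mathcal V .
\end{equation}

By Lemma~\ref{l:speed} we have $c_1\le\partial_a(x_1-\psi_v(y))\le C$. As $\psi_v(Y)\subseteq G$ at $a_1$, for each $y\in Y$ there is a unique $a_v(y)\in A$ at which $x_1=\psi_v(y)$. Implicit differentiation and \eqref{q:pardist} give $a_v'(y)\asymp W_v$. So $A_v=a_v(Y)$ is an interval with $|A_v|\asymp W_v$. Its endpoint $a_v(0)$ belongs to $\cH$, and $\Delta(a_v(0))\asymp W_v$ by \eqref{q:Delta} and \eqref{q:pardist}. The intervals $A_v$ are pairwise disjoint, because for $a\in A_v$ the word $v$ labels the branch of $J^{n+1}$ that contains $x_1$. Their union has measure at least $c\delta$ and consists of points with the required property.
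\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nondiff}]
By Theorem~\ref{t:main} and Lemma~\ref{l:pos}, the jump of $K$ at $a'\in U\cap\cH$ has size comparable to $\Delta(a')$. If $K$ has a finite derivative at $a\in U$, then $a\notin\cH$ and the jump at $a'$ is $o(|a-a'|)$ as $a'\to a$. Hence, with $C$ as in Lemma~\ref{l:many}, the point $a$ belongs to one of the Borel sets
\[ Z_k=\{a\in U\,:\,|a-a'|>C\Delta(a')\text{ for all }a'\in U\cap\cH\text{ with }|a-a'|<1/k\},\qquad k\ge1 .\]
By Lemma~\ref{l:many}, $Z_k$ misses a proportion $c$ of each sufficiently short interval in $U$. So it has no density points, and it is a null set by the Lebesgue Density Theorem. The last statement follows since functions of bounded variation are differentiable almost everywhere.
\end{proof}

\begin{nrem}
The proof only shows that the set of points of differentiability is a null set. We do not know whether it is empty.
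\end{nrem}

\section{Examples}

We illustrate Theorems~\ref{t:formula} and~\ref{t:main} at some specific parameters.

\subsection{Integer and half-integer heights.}
Let $k\ge2$ be an integer and let $a=2^z(k-\frac12)$. Then $f(\frac12)=k$, so the landing time is $1$, and $f'(\frac12)=1+z(2k-1)$. Theorem~\ref{t:main} gives
\[ \frac{K(a,z)}{K(a\pm,z)}=1\pm\frac{H}{(1+z(2k-1))\,\rho(0)} .\]
For $z=3$ we obtain downward jumps at $a=12,20,28,\ldots$. If instead $a=2^zk$ with $k\ge1$, then $f(\frac12)=k+\frac12$ and the critical orbit stops at once. At these parameters all branches of $T$ are full and the number of branches changes. Nevertheless $K$ is continuous there.

\subsection{Landing after two steps.}
Let $z=2$, let $\xi\approx0.405$ be the real root of $4\xi^3+2\xi^2+\xi=1$, and put $a=4\xi+2\approx3.62$. Then $f(\frac12)=1+\xi$ and $f(\xi)=1$, so the landing time is $2$. The coefficient of $n/\log n$ in the mean square displacement jumps at this parameter, with
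\[ \Delta=\frac{H}{(1+a)(1+2a\xi)} .\]

\subsection{The onset of subdiffusion.}
Fix $a>2$ and let $z\downarrow2$. Then $P\sim a(z-2)$, while by Lemma~\ref{l:pos} the factor $\sigma^2/(2\rho(0))$ stays between two positive constants. Hence $K(a,z)\asymp z-2$. This confirms, from the subdiffusive side, the suppression of diffusion at $z=2$ that was reported in \cite{K2}. By Theorem~\ref{t:main}, $K$ has upward jumps at a dense set of values of $z$ along the way.

\end{document}
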